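\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\Res}{Res}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}

\begin{document}
\title{Universality of affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a finite field $k$ of cardinality $q$, and put $F:=k((\epsilon))$, $L:=\bar k((\epsilon))$ and $\mathfrak o:=\bar k[[\epsilon]]$. Let $\sigma$ be the Frobenius of $L/F$. Let $G$ be a connected reductive group over $k$, with a maximal torus $A$ contained in a Borel subgroup. We write $W$ and $\tilde W$ for the finite and the extended affine Weyl group. Let $I$ be the inverse image of the Borel subgroup in $K:=G(\mathfrak o)$. An element $b\in G(L)$ gives rise to affine Deligne-Lusztig varieties
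\begin{align*}
X_\mu(b)&=\{g\in G(L)/K: g^{-1}b\sigma(g)\in K\epsilon^\mu K\} &&(\mu\in X_*(A)),\\
X_x(b)&=\{g\in G(L)/I: g^{-1}b\sigma(g)\in IxI\} &&(x\in\tilde W).
\end{align*}
Both are acted on by the $\sigma$-centralizer $J(F)$ of $b$.

The varieties $X_\mu(b)$ behave well. For split $G$ and $b\in A(L)$, G\"ortz, Haines, Kottwitz and Reuman \cite{GHKR} proved Rapoport's dimension formula and showed that all components have the same dimension. The case of general $b$ was completed in \cite{Vie06,HV12}.

The same authors began the systematic study of $X_x(b)$. For $b\in A(L)$ they expressed its dimension through the dimensions $d(x,y,B)$ of the intersections of $I$-orbits with $U(L)$-orbits, where $B=AU$ runs over the Borel subgroups containing $A$. They left these numbers undetermined. The dimension of $X_x(b)$ is now known in large ranges \cite{GH,He14,He21}. On the other hand, G\"ortz and He \cite[\S5]{GH} found an $X_x(b)$ that is not equidimensional. For recent work on irreducible components see \cite{Sad}.

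One would like to know what restrictions remain, at Iwahori level, on the dimensions of the components and on the way they meet. We show that every pattern that can be made out of coordinate subspaces occurs.

Let $\Delta$ be a simplicial complex, that is, a non-empty family of subsets of a finite set $\{1,\dots,v\}$ that is closed under passing to subsets. Let
\[
\mathbb A_\Delta:=\bigcup_{\varphi\in\Delta}\mathbb A^\varphi\subset\mathbb A^v
\]
be the corresponding union of coordinate subspaces. By a \emph{fibration} we mean a smooth surjective morphism whose fibers are irreducible of constant dimension. A variety has \emph{type $\Delta$} if it is linked to $\mathbb A_\Delta$ by a chain of fibrations, pointing in either direction.

The irreducible components $Z_\varphi$ of a variety $Z$ of type $\Delta$ are indexed by the maximal faces $\varphi$ of $\Delta$. There is a constant $c$ such that each intersection of components is irreducible, with
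\[
\dim Z_{\varphi_1}\cap\dots\cap Z_{\varphi_r}=c+|\varphi_1\cap\dots\cap\varphi_r|.
\]
Moreover $Z$ and $\mathbb A_\Delta$ have the same singularities, up to smooth equivalence. A scheme has type $\Delta$ \emph{up to perfection} if its perfection is that of a variety of type $\Delta$.

\begin{main}
Let $\Delta$ be any simplicial complex.
\begin{enumerate}
\item There are a group $G=\Res_{k'/k}GL_m$ and elements $b$, $x$ such that $X_x(b)$ is non-empty, $J(F)$ permutes its connected components transitively, and each of them has type $\Delta$ up to perfection.
\item There are a group $G=GL_n$ and an element $x$ such that $X_x(1)$ has an open subset of type $\Delta$ up to perfection.
\item For some $G=GL_n$ there is an intersection of an $I$-orbit with a $U(L)$-orbit that has type $\Delta$. It can be taken to be an intersection of two Schubert cells in the finite flag manifold.
\end{enumerate}
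The integers $m$, $n$, $[k':k]$ and all the elements involved can be chosen independently of $q$.
\end{main}

These are Theorems \ref{thm.res}, \ref{thm.one} and \ref{thm.IU}. In (1) the $J(F)$-orbits of irreducible components correspond to the maximal faces of $\Delta$. So any finite non-empty list of integers is, after a common shift, the complete list of dimensions of the orbits of components of some $X_x(b)$. By (2), the singularities of all the $\mathbb A_\Delta$ already appear for $GL_n$ and $b=1$. Since the construction is efficient, (3) shows that the numbers $d(x,y,B)$ are NP-hard to compute, even for intersections known to be non-empty (Corollary \ref{cor.hard}).

The notion of universality used here is modeled on the work of Mn\"ev \cite{Mn} and Vakil \cite{Va}. Our result is weaker than Vakil's ``Murphy's law'': we obtain all unions of coordinate subspaces, not all singularities. Also, for split groups we control only an open subset of $X_x(b)$.

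The proof has three steps. We first realize $\mathbb A_\Delta$ by a variety of polygons of flags (sections \ref{sec.gal} and \ref{sec.real}). The difficulty is that a parameter of a gallery occurs at only one place, whereas a variable has to occur in many monomials. A gallery of seven steps (Lemma \ref{lem.key}) allows us to copy variables. The second step turns polygons into triangles (section \ref{sec.poly}). In the third we find both inside affine Deligne-Lusztig varieties (section \ref{sec.adlv}).

Two of these ingredients have relatives in the literature. The passage to triangles is in the spirit of Zelevinsky's embedding of quiver loci in Schubert varieties \cite{Ze}. The fact that a single divisor in a variety of galleries can annihilate several minors at once is familiar from the cluster theory of braid varieties \cite{CGG,GLSS}. For earlier work on intersections of two Schubert cells in non-generic position see \cite{SSV}.

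\section{Polygons of flags}\label{sec.poly}

\subsection{Preliminaries}
Varieties are over $\bar k$. They are reduced, but need not be irreducible. Two varieties are \emph{equivalent} if they are linked by a chain of fibrations.

Fibrations are stable under composition, products and base change. A fibration is open and has irreducible fibers, so the inverse image of an irreducible subvariety is irreducible. This gives the assertions made in the introduction about components of a variety of type $\Delta$.

A \emph{flag} $\cF$ in a vector space $V$ is a chain of subspaces containing $0$ and $V$. We write $\cF_i$ for its member of dimension $i$, if there is one. The \emph{relative position} $\pos(\cF,\cG)$ of two flags is the $GL(V)$-orbit of the pair. It is determined by the dimensions of the intersections of their members. For complete flags it is the same thing as a permutation. A flag $\cF$ induces on a subquotient $V''/V'$ the flag with members $(\cF_i\cap V''+V')/V'$.

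Suppose that $V=V_1\oplus\dots\oplus V_r$ and that each $V_t$ carries a complete flag $\Phi^t$. The \emph{concatenation} of these flags, in the given order, has members $V_1\oplus\dots\oplus V_{t-1}\oplus\Phi^t_i$. A pair of complete flags has \emph{block form}, with blocks $V_t$, if the first is such a concatenation and the second is the concatenation of the same $\Phi^t$ in the reverse order.

\subsection{Polygon varieties}\label{sub.poly}
A \emph{polygon variety} $P$ is the variety of all tuples $(\cG^0,\dots,\cG^{d+1})$ of flags in $V$ such that each pair of cyclically consecutive flags has a prescribed relative position. We call these pairs the \emph{sides}.

Let $P_0\subset P$ be obtained by fixing the two flags of one side. Their stabilizer is the unit group of an algebra, so it is smooth and connected. Hence the action map $GL(V)\times P_0\to P$ is a fibration, and $P_0$ is equivalent to $P$.

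Let $p$ be a relative position. The pairs of complete flags that refine a pair in position $p$ form an irreducible variety with finitely many $GL(V)$-orbits. We call its open orbit $\tilde p$ the \emph{generic refinement} of $p$. As a permutation, it is the longest element of the double coset $p$.

\begin{lemma}\label{lem.refine}
Replacing the position of every side by its generic refinement gives an equivalent polygon variety.
\end{lemma}
\begin{proof}
The complete refinements of the tuples in $P$ form a bundle over $P$ whose fiber is a product of flag varieties. On this bundle each side imposes an open condition, which is dense in every fiber. So the new polygon variety maps to $P$ by a fibration.
\end{proof}

\subsection{Reduction to triangles}

\begin{proposition}\label{prop.tri}
Every polygon variety is equivalent to a variety
\[
Z=\{\cB:\pos(\cA,\cB)=p,\ \pos(\cB,\cC)=p'\},
\]
where $\cA$, $\cC$ are fixed complete flags and $\cB$ runs over complete flags.
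\end{proposition}
\begin{proof}
By Lemma \ref{lem.refine} we may assume that $P$ consists of tuples $(\cE,\cF^0,\dots,\cF^l)$ of complete flags in $\bar k^m$. Let $V_0,\dots,V_l$ be copies of $\bar k^m$, with standard flags $\Phi^t$. Put $V:=\bigoplus_t V_t$ and $n:=(l+1)m$. Let $(\cA,\cC)$ be the resulting pair in block form. Its members are
\[
\cA(t,i)=V_0\oplus\dots\oplus V_{t-1}\oplus\Phi^t_i,\qquad
\cC(s,j)=\Phi^s_j\oplus V_{s+1}\oplus\dots\oplus V_l .
\]

Let $\pi:V\to\bar k^m$ be a linear map that is bijective on each $V_t$, and let $\cE$ be a complete flag in $\bar k^m$. Put $R:=\ker\pi$ and $\cF^t:=\pi(\Phi^t)$. We define a complete flag $\cB=\cB(\pi,\cE)$ in $V$ by
\[
\cB_a:=R\cap\cA_{m+a}\quad(0\le a\le n-m),\qquad
\cB_{n-m+a}:=\pi^{-1}\cE_a\quad(0\le a\le m).
\]

We compute its positions relative to $\cA$ and $\cC$. If a subspace $V'$ contains some $V_t$, then
\[
\dim V'\cap\pi^{-1}\cE_a=\dim V'-m+a.
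\]
In the remaining cases we use the isomorphisms
\begin{gather*}
\cA(0,i)\cap\pi^{-1}\cE_a\simeq\cF^0_i\cap\cE_a,\qquad
\cC(l,j)\cap\pi^{-1}\cE_a\simeq\cF^l_j\cap\cE_a,\\
R\cap\cA(t,i)\cap\cC(t-1,j)\simeq\cF^{t-1}_j\cap\cF^t_i,
\end{gather*}
together with $R\cap\cA(t,i)\cap\cC(s,j)=0$ for $s\ge t$. These formulas show that $\pos(\cA,\cB)$ carries the same information as $\pos(\cE,\cF^0)$. They also show that $\pos(\cB,\cC)$ carries the same information as the positions of all the other sides. Either of these two sets of conditions, taken alone, can be satisfied. This defines $p$ and $p'$.

Conversely, let $\cB\in Z$ and put $R:=\cB_{n-m}$. The position $p$ tells us that $\cB_a\subset\cA_{m+a}$ and $\dim R\cap\cA_{m+a}=a$. Hence $\cB_a=R\cap\cA_{m+a}$. The position $p'$ now gives
\[
R\cap V_t=\cB_{tm}\cap\cC(t,m)=0 .
\]
So $\cB=\cB(\pi,\cE)$ for a unique pair $(\pi,\cE)$ with $\pi|_{V_0}=\mathrm{id}$, and this pair depends algebraically on $\cB$.

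The variety of all $(\pi,\cE)$ whose polygon lies in $P$ is therefore isomorphic to $GL_m\times Z$. It maps to $P$ by a fibration.
\end{proof}

\section{Galleries and the copying of variables}\label{sec.gal}

\subsection{Galleries}
A \emph{step at $i$} replaces a complete flag $\cF$ by a complete flag $\cF'$ with $\cF'_j=\cF_j$ for all $j\ne i$. It is \emph{stationary} if $\cF'=\cF$.

A \emph{word} is a sequence of symbols $i$ and $[i]$. A \emph{gallery} for this word is a succession of steps at the indicated places, in which the steps belonging to the symbols $i$ are required to be non-stationary. Nothing is required of the steps $[i]$, and we call them \emph{free}.

The galleries for a given word with a given first flag form a tower of $\mathbb A^1$- and $\mathbb P^1$-bundles. The locus where a given free step is stationary is a smooth irreducible divisor.

The next lemma produces a single monomial.

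\begin{lemma}\label{lem.mono}
Consider a gallery from $\cF$ to $\cF'$ for the word $([1],[2],\dots,[r])$, in a space of dimension $r+1$. Then $\cF_1\subset\cF'_r$ if and only if some step is stationary.
\end{lemma}
\begin{proof}
If $\cF_1\not\subset\cF'_{i-1}$, then $\cF_i=\cF'_{i-1}+\cF_1$, so $\cF_1\subset\cF'_i$ exactly when the $i$-th step is stationary. If $\cF_1\subset\cF'_{i-1}$, then $\cF_1\subset\cF'_i$. Now use induction on $i$.
\end{proof}

\subsection{The key lemma}\label{sub.key}
Let $H\subset V$ be a subspace of dimension $2$. We say that $H$ \emph{sits at $p$} in the complete flag $\cF$ if $\cF_{p+2}=\cF_p\oplus H$. In that case $\cF$ induces the line $\lambda(\cF):=\cF_{p+1}\cap H$ in $H$. It also induces a complete flag $\bar\cF$ in $V/H$. Here $\bar\cF_i$ is the image of $\cF_i$ for $i\le p$, and the image of $\cF_{i+2}$ for $i\ge p$.

We will use the two words
\[
\mathbf s_p:=(p+2,\,p+1),\qquad
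\mathbf c_p:=(p+2,\,p+1,\,p+3,\,[p+2],\,p+1,\,p+3,\,p+2).
\]

\begin{lemma}\label{lem.key}
Suppose that $H$ sits at $p$ in $\cF$, and consider a gallery from $\cF$ to $\cF'$.
\begin{enumerate}
\item If the word is $\mathbf s_p$, then $H$ sits at $p+1$ in $\cF'$. Moreover $\lambda(\cF')=\lambda(\cF)$ and $\bar\cF'=\bar\cF$.
\item If the word is $\mathbf c_p$, call the gallery \emph{good} when $H$ sits at $p+2$ in $\cF'$. For a good gallery, $\bar\cF'$ arises from $\bar\cF$ by a step at $p+1$, and the following conditions are equivalent:
\[
\text{the free step is stationary;}\qquad
\lambda(\cF')=\lambda(\cF);\qquad
\bar\cF'=\bar\cF .
\]
\item Let $V$, $H$, $\cF$ and a line $\lambda_0\subset H$ vary algebraically over a variety $T$. Then the variety of good galleries for $\mathbf c_p$ with $\lambda(\cF')=\lambda_0$ maps to $T$ by a fibration.
\end{enumerate}
\end{lemma}
\begin{proof}
Dividing by $\cF_p$, we may assume that $p=0$. Then $H=\cF_2$ and $\lambda(\cF)=\cF_1$.

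In both words, the first two steps replace $\cF_2$ by some $P_2\ne H$ and then $\cF_1$ by some $P_1\ne\cF_1$. We have $P_2\cap H=\cF_1$, and hence $\cF_3=P_1\oplus H$. This proves (1).

For (2) and (3), denote the subspaces of $\cF_4$ chosen in the seven steps by
\[
P_2,\ P_1,\ P_3,\ P_2',\ P_1',\ P_3',\ P_2'',
\]
the index giving the dimension. The free step is stationary when $P_2'=P_2$. The gallery is good when $P_2''\cap H=0$.

Since $P_3\ne\cF_3$, we have $P_3\cap\cF_3=P_2$. Since $P_1'\ne P_1$ and $P_3'\ne P_3$, we have
\[
P_2'=P_1+P_1'=P_3\cap P_3' .
\]
For a good gallery $\lambda(\cF')=P_3'\cap H$. This equals $\cF_1$ if and only if $\cF_1\subset P_2'$, that is, if and only if $P_2'=P_1+\cF_1=P_2$.

The flags $\bar\cF'$ and $\bar\cF$ can differ only in their lines, which are the images of $P_1'$ and of $\cF_3$. These agree if and only if $P_2'\subset\cF_3$, that is, if and only if $P_2'=P_3\cap\cF_3=P_2$. This proves (2).

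For (3) we make the choices in a different order. The spaces $P_2,P_1,P_3$ form a tower of $\mathbb A^1$-bundles over $T$. We then choose:
\begin{itemize}
\item $P_3'\supset P_1+\lambda_0$, different from $P_3$ and from $\cF_3$; this determines $P_2'=P_3\cap P_3'$;
\item $P_1'\subset P_2'$, different from $P_1$ and from $\lambda_0$;
\item $P_2''$ between $P_1'$ and $P_3'$, different from $P_2'$ and from $P_1'+\lambda_0$.
\end{itemize}
Here $P_3'\cap H=\lambda_0$, so these choices give exactly the required galleries. Each of them is an open subset of a $\mathbb P^1$-bundle that meets every fiber.
\end{proof}

Now suppose that $H$ sits at $0$ and that $\dim V/H=r$. For $0<i<r$ consider the word
\[
\mathbf t_i:=\mathbf s_0\,\mathbf s_1\cdots\mathbf s_{i-2}\;\mathbf c_{i-1}\;\mathbf s_{i+1}\cdots\mathbf s_{r-1}.
\]
We call a gallery from $\cF$ to $\cF'$ for this word a \emph{transit at $i$}. It is \emph{good} if $\cF'_r\cap H=0$.

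A transit is good if and only if its part $\mathbf c_{i-1}$ is good. One direction is Lemma \ref{lem.key}(1). For the other, note that $\mathbf s_p$ does not change the member of dimension $p$. If that member meets $H$ non-trivially, then so does the new member of dimension $p+1$.

Thus a good transit at $i$ induces a step at $i$ on $\bar\cF$. The equivalences in Lemma \ref{lem.key}(2) and the statement of Lemma \ref{lem.key}(3) hold for good transits as well.

\subsection{Coupling several lines}
Let $\cF$ be a complete flag in a space of dimension $2r$. We call a gallery from $\cF$ to $\cF'$ \emph{reversing} if $\cF'_{2r-2j}\cap\cF_{2j}=0$ for all $j$.

\begin{lemma}\label{lem.fan}
For each $r\ge1$ there is a word $\mathbf f_r$ of length $O(r^2)$, with exactly one free step, that has the following properties.
\begin{enumerate}
\item For every reversing gallery and every $j$ with $1\le j\le r$, the flags $\cF$ and $\cF'$ induce the same line in $\cF_{2j}/\cF_{2j-2}$ if and only if the free step is stationary.
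\item There is a reversing gallery whose free step is stationary.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\mathbf f_1:=([1])$. If $\mathbf f_{r-1}=\alpha\,[i]\,\beta$, put
\[
\mathbf f_r:=\alpha^+\,\mathbf t_i\,\beta,
\]
where $\alpha^+$ is $\alpha$ with all indices raised by $2$.

Let $H:=\cF_2$. During $\alpha^+$ the space $H$ sits at $0$. The word $\beta$ does not change the member of dimension $2r-2$. So in a reversing gallery the transit is good, and $H$ sits at $2r-2$ during $\beta$.

When the transit is good, the steps of $\alpha^+$ and $\beta$ leave the line induced in $H$ unchanged. They correspond bijectively to steps of $\alpha$ and $\beta$ in $V/H$. The gallery therefore induces a gallery for $\mathbf f_{r-1}$ in $V/H$, and one of the two is reversing if and only if the other is.

By Lemma \ref{lem.key}(2), the two free steps are stationary simultaneously, and this happens exactly when the line in $H$ is unchanged. This proves (1) for $j=1$, and for $j>1$ it follows by induction.

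For (2), lift a gallery given by the induction hypothesis. This is possible by Lemma \ref{lem.key}(3), applied with $\lambda_0=\cF_1$.
\end{proof}

\section{Polygon varieties of prescribed type}\label{sec.real}

\subsection{The construction}
Let $N_1,\dots,N_s$ be the minimal non-faces of $\Delta$. Then $\mathbb A_\Delta$ is the set of $z\in\mathbb A^v$ such that each $N_j$ contains an $i$ with $z_i=0$.

An element $i$ lying in no $N_j$ only contributes a factor $\mathbb A^1$. A point is obtained by taking $v=1$ and $N_1=\{1\}$. So we may assume that $s\ge1$ and that each $i$ lies in $r_i\ge 1$ of the sets $N_j$.

Number the pairs $(i,j)$ with $i\in N_j$ as $(i_a,j_a)$, for $1\le a\le e$, in such a way that $i_1\le\dots\le i_e$. Put
\[
V:=H_1\oplus\dots\oplus H_e\oplus M_1\oplus\dots\oplus M_s,\qquad
\dim H_a=2,\quad\dim M_j=|N_j|+1,
\]
and let $m:=\dim V$. Choose a complete flag in each summand, and call its line the \emph{marked line}. The $r_i$ consecutive summands $H_a$ with $i_a=i$ form the $i$-th \emph{group}.

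For $0\le a\le e+s$ let $E_a$ be the sum of the first $a$ summands. We identify the $a$-th summand with $E_a/E_{a-1}$, and we put $M:=V/E_e$. Let $\cE$ be the flag consisting of the $E_a$ and of the inverse images in $E_a$ of the marked lines.

Let $\cF^0$ be the concatenation of the chosen flags in the following order. First come the groups $v,v-1,\dots,1$, each with its summands in increasing order. Then come $M_s,\dots,M_1$. We consider galleries starting at $\cF^0$, for the following word.

\emph{First phase.} For each $i$, perform $\mathbf f_{r_i}$ in the subquotient of $\cF^0$ occupied by the $i$-th group. Let $U_a$ be the member of dimension $2(e-a)$ at the end of this phase. Thus $E_e=U_0\supset U_1\supset\dots\supset U_e=0$.

\emph{Second phase.} Put $T_0:=V$. For $a=1,\dots,e$ in turn, the current flag has members $U_a\subset U_{a-1}\subset T_{a-1}$. In $T_{a-1}/U_a$, perform a transit of $U_{a-1}/U_a$ at the index
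\[
\dim(M_s\oplus\dots\oplus M_{j_a+1})+h_a,\qquad h_a:=\#\{a'\le a: j_{a'}=j_a\}.
\]
Let $T_a$ be the member of dimension $m-2a$ after this transit. It contains $U_a$, and later transits do not change it.

Let $\cF$ be the last flag of the gallery. We impose three conditions on it.
\begin{itemize}
\item[(O)] $\cF_{m-\dim E_a}\cap E_a=0$ for $1\le a\le e+s$.
\item[(H)] The line induced by $\cF$ in each $H_a$ is the marked line.
\item[(M)] The hyperplane induced by $\cF$ in each $M_j$ contains the marked line.
\end{itemize}
Let $Z_0$ be the variety of galleries satisfying all three.

\subsection{Determination of the type}

\begin{proposition}\label{prop.type}
The variety $Z_0$ has type $\Delta$.
\end{proposition}
\begin{proof}
Let $S\supset Z_0$ be the variety of galleries satisfying (O) and (H).

\medskip
\textbf{Claim 1.} Condition (O) holds if and only if the $v$ galleries of the first phase are reversing and the $e$ transits of the second phase are good.

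The first phase is reversing exactly when $U_a\cap E_a=0$ for all $a\le e$. For $a\le e$, condition (O) reads $T_a\cap E_a=0$. Since $U_a\subset T_a$, we may assume that the first phase is reversing.

Suppose that $V=T_{a-1}\oplus E_{a-1}$. Counting dimensions, we get $T_{a-1}\cap E_e=U_{a-1}$. This gives canonical isomorphisms
\begin{equation}\label{eq.ident}
U_{a-1}/U_a\simeq T_{a-1}\cap E_a\simeq H_a,\qquad T_{a-1}/U_{a-1}\simeq M .
\end{equation}
So $T_a\cap E_a=0$ if and only if the $a$-th transit is good. By induction, the conditions (O) with $a\le e$ hold if and only if all transits are good.

In that case the flag induced on $M$ starts as the concatenation of $M_s,\dots,M_1$, and each transit changes it by one step. Since $1\le h_a\le|N_{j_a}|$, no step moves any of the spaces $M_s\oplus\dots\oplus M_{j+1}$. As $T_e\to M$ is bijective, the conditions (O) with $a>e$ follow. This proves Claim 1.

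\medskip
Let $Y_i$ be the variety of reversing galleries for $\mathbf f_{r_i}$. It is an open subset of a smooth irreducible variety. Let $D_i\subset Y_i$ be the locus where the free step is stationary. By Lemma \ref{lem.fan}(2) it is non-empty, so it is a smooth irreducible divisor.

\medskip
\textbf{Claim 2.} The map $S\to\prod_iY_i$ that forgets the second phase is a fibration.

The line induced by $\cF$ in $H_a$ is, via \eqref{eq.ident}, the line induced in $U_{a-1}/U_a$ at the end of the $a$-th transit. So $S$ is obtained from $\prod_iY_i$ by choosing, $e$ times in succession, a good transit with prescribed final line. Claim 2 now follows from Lemma \ref{lem.key}(3).

\medskip
\textbf{Claim 3.} The variety $Z_0$ is the inverse image in $S$ of
\[
Y_\Delta:=\Bigl\{y\in\prod_iY_i:\text{ each $N_j$ contains an $i$ with $y_i\in D_i$}\Bigr\}.
\]

Take a point of $S$ lying over $y$. The $a$-th transit ends with the marked line of $H_a$. It begins with the line produced by the first phase. By Lemma \ref{lem.fan}(1), this is the marked line if and only if $y_{i_a}\in D_{i_a}$. By Lemma \ref{lem.key}(2), the step induced on $M$ by this transit is therefore stationary if and only if $y_{i_a}\in D_{i_a}$.

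The steps induced on $M_j$ form a gallery for $([1],\dots,[\,|N_j|\,])$, with one step for each $i\in N_j$. Claim 3 thus follows from Lemma \ref{lem.mono}.

\medskip
It remains to compare $Y_\Delta$ with $\mathbb A_\Delta$. Let $Y_i^*\to Y_i$ be the $\mathbb G_m$-torsor attached to $\mathcal O(-D_i)$. The inclusion $\mathcal O(-D_i)\subset\mathcal O$ defines a function $z_i:Y_i^*\to\mathbb A^1$. Locally it is the product of the fiber coordinate and an equation of $D_i$, so it is smooth. Its fiber over $0$ is a $\mathbb G_m$-torsor over $D_i$, and its other fibers are isomorphic to $Y_i\setminus D_i$. So $z_i$ is a fibration. Finally, $Y_\Delta$ and $\mathbb A_\Delta$ have the same inverse image in $\prod_iY_i^*$.
\end{proof}

\begin{corollary}\label{cor.poly}
There is a polygon variety of complete flags $(\cG^0,\dots,\cG^{d+1})$, with $d\ge 1$, that has type $\Delta$, and whose side $(\cG^{d+1},\cG^0)$ has block form with all blocks of dimension $1$ or $2$.
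\end{corollary}
\begin{proof}
A non-stationary step at $i$ is a relative position. A free step at $i$ amounts to two sides, if we insert between its two flags their common coarsening obtained by omitting the $i$-th member.

Let $\cF^*$ be the coarsening of the last flag $\cF$ that keeps the members of dimensions $m-\dim E_a$ and $m-\dim E_{a-1}-1$. Condition (O) provides a decomposition of $V$ that splits both $\cE$ and $\cF^*$. In each summand $\cE$ gives a line and $\cF^*$ gives a hyperplane. Conditions (H) and (M) say that the line lies in the hyperplane. So the three conditions together prescribe $\pos(\cF^*,\cE)$.

Thus $Z_0$ is obtained from a variety of polygons $(\cE,\cF^0,\dots,\cF,\cF^*)$ by fixing the side $(\cE,\cF^0)$. By \ref{sub.poly} this polygon variety has type $\Delta$. We apply Lemma \ref{lem.refine} to it.

It remains to find the generic refinement of $\pos(\cF^*,\cE)$, which can be done one summand at a time. In a space of dimension $r$, a general pair of complete flags $\Phi,\Psi$ with $\Phi_1\subset\Psi_{r-1}$ satisfies $\Phi_a\cap\Psi_{r-a}=0$ for $a\ge2$. It therefore has block form, with one block $\Phi_2$ and $r-2$ blocks of dimension $1$.
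\end{proof}

\subsection{Intersections of $I$- and $U(L)$-orbits}

\begin{theorem}\label{thm.IU}
There are $G=GL_n$, elements $x,y\in W$ and a Borel subgroup $B=AU$ such that
\[
IxI/I\cap U(L)yI/I
\]
has type $\Delta$. It is an intersection of two Schubert cells in $K/I$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop.tri} to Corollary \ref{cor.poly}. We may assume that $\cA$ is the base point of the flag manifold $K/I$ and that $\cC$ is fixed by $A$. Let $B$ be the stabilizer of $\cC$.

The condition on $\pos(\cA,\cB)$ defines an $I$-orbit in $K/I$. The condition on $\pos(\cB,\cC)$ defines a $U(\mathfrak o)$-orbit. For $y\in W$ we have $U(L)yI\cap K=U(\mathfrak o)yI$, and the theorem follows.
\end{proof}

For example, let $\Delta$ be a triangulation of the real projective plane. By Reisner's theorem \cite{Re}, the resulting intersection of Schubert cells is Cohen--Macaulay if and only if the characteristic is not $2$.

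\section{Affine Deligne-Lusztig varieties inside the affine flag manifold}\label{sec.adlv}

\subsection{Lattices and flags}\label{sub.lattice}
Let $G=GL_n$. A point of $G(L)/I$ is a pair $(\Lambda,\cF)$, where $\Lambda\subset L^n$ is a lattice and $\cF$ is a complete flag in $\Lambda/\epsilon\Lambda$.

Let $\mu\in\mathbb Z^n$ have distinct entries. Suppose that $\Lambda,\Lambda'$ are in position $\mu$, so that they have bases $(e_i)$ and $(\epsilon^{\mu_i}e_i)$. The images of the lattices $\Lambda\cap\epsilon^{-a}\Lambda'$, for $a\in\mathbb Z$, form a complete flag $\fl_\Lambda(\Lambda')$ in $\Lambda/\epsilon\Lambda$. It lists the $e_i$ in order of increasing $\mu_i$.

\begin{lemma}\label{lem.orbit}
Let $p,p'$ be relative positions of complete flags. Consider the pairs $((\Lambda,\cF),(\Lambda',\cF'))$ such that $\Lambda,\Lambda'$ are in position $\mu$ and
\[
\pos(\fl_{\Lambda'}(\Lambda),\cF')=p,\qquad\pos(\cF,\fl_\Lambda(\Lambda'))=p' .
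\]
These pairs form a single $G(L)$-orbit.
\end{lemma}
\begin{proof}
Fix $\Lambda$ and $\Lambda'$. Their common stabilizer contains the elementary matrices with off-diagonal entry $g_{ij}\in\epsilon^{\max(0,\mu_i-\mu_j)}\bar k$. Those with $\mu_i<\mu_j$ act trivially on $\Lambda'/\epsilon\Lambda'$. On $\Lambda/\epsilon\Lambda$ they generate the unipotent radical of the stabilizer of $\fl_\Lambda(\Lambda')$. For those with $\mu_i>\mu_j$ the roles of the two lattices are exchanged. So the stabilizer is transitive on the product of the two Schubert cells.
\end{proof}

We denote the corresponding element of $\tilde W$ by $x(\mu;p,p')$. For $\Lambda\in X_\mu(b)$ put
\[
\cE^+(\Lambda):=\fl_\Lambda(b\sigma\Lambda),\qquad
\cE^-(\Lambda):=\fl_\Lambda((b\sigma)^{-1}\Lambda).
\]
Since $b\sigma$ preserves relative positions, the fiber of $X_{x(\mu;p,p')}(b)\to X_\mu(b)$ over $\Lambda$ is
\begin{equation}\label{eq.fiber}
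\{\cF:\pos(\cE^-(\Lambda),\cF)=p,\ \pos(\cF,\cE^+(\Lambda))=p'\}.
\end{equation}

\subsection{The case $b=1$}
We use three known results. As usual, $\rho$ is the half-sum of the positive roots, and $w_0$ is the longest element of $W$.
\begin{enumerate}
\item[(a)] For dominant $\mu$ in the coroot lattice, $\dim X_\mu(1)=\langle\rho,\mu\rangle$ \cite[Theorem 2.15.1]{GHKR}.
\item[(b)] The scheme $X_\mu(1)$ is locally of finite type \cite[\S6]{HV11}.
\item[(c)] Take the base alcove to be the dominant alcove at the origin. Let $x$ be an element of the affine Weyl group whose alcove lies in the region where all simple roots exceed $1$. Suppose that its image $\eta\in W$ lies in no proper standard parabolic subgroup. Then $X_x(1)$ is non-empty of dimension $\frac12(\ell(x)+\ell(\eta))$.
\end{enumerate}
Statement (c) is a special case of Reuman's conjecture \cite[Conjecture 7.2.2]{GHKR}. It was proved for classical groups in \cite{GH} and in general in \cite{He14}.

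\begin{lemma}\label{lem.open}
Let $\mu=(n-1,n-3,\dots,1-n)$. Let $w$ be the position of two complete flags in $\bar k^n$ that have the same line. Then there is a non-empty smooth irreducible open subset $Y\subset X_\mu(1)$ on which $\pos(\cE^-,\cE^+)=w$.
\end{lemma}
\begin{proof}
Put $x:=x(\mu;w,1)$. By \eqref{eq.fiber}, $X_x(1)$ maps bijectively onto the locally closed subset $X_\mu(1)_w$ where $\pos(\cE^-,\cE^+)=w$.

We compute $x$ in an apartment, with $\Lambda$ as the origin and $(\Lambda,\cF)$ as the base alcove. The condition $\cF=\fl_\Lambda(\Lambda')$ says that $\Lambda'$ lies in the dominant chamber. So it is the vertex $\mu=-w_0\mu$. The alcove at this vertex that points toward the origin is $\epsilon^\mu w_0$. Hence $x=\epsilon^\mu\eta$ with $\eta=w_0w$, and
\[
\ell(x)=\langle2\rho,\mu\rangle-\ell(\eta).
\]

All simple roots take the value $2$ on $\mu$, so they exceed $1$ on the alcove of $x$. The element $w_0w$ lies in a proper standard parabolic subgroup only if two flags in position $w$ have complementary members of dimensions $i$ and $n-i$, for some $0<i<n$. A common line excludes this.

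By (a) and (c) we get $\dim X_\mu(1)_w=\langle\rho,\mu\rangle=\dim X_\mu(1)$. So $X_\mu(1)_w$ contains a dense open subset of an irreducible component of $X_\mu(1)$. By (b) we can shrink this subset until it is smooth and open in $X_\mu(1)$.
\end{proof}

\begin{theorem}\label{thm.one}
There are $G=GL_n$ and $x\in\tilde W$ such that $X_x(1)$ has an open subset of type $\Delta$ up to perfection.
\end{theorem}
\begin{proof}
By Corollary \ref{cor.poly} and Proposition \ref{prop.tri} there is a variety
\[
Z=\{\cB:\pos(\cA,\cB)=p,\ \pos(\cB,\cC)=p'\}
\]
of type $\Delta$. Add a line to the ambient space, and require it to be the first member of all three flags. This does not change $Z$. So we may assume that $\cA_1=\cC_1$.

Apply Lemma \ref{lem.open} with $w=\pos(\cA,\cC)$, and put $x:=x(\mu;p,p')$. Over the perfection of $Y$, both $\cE^-$ and $\cE^+$ are flags of subbundles of $\Lambda/\epsilon\Lambda$, and their relative position is constantly $w$. After shrinking $Y$, we can trivialize this bundle so that they become $\cA$ and $\cC$.

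By \eqref{eq.fiber}, the inverse image of $Y$ in $X_x(1)$ then has the same perfection as $Y\times Z$. This variety has type $\Delta$.
\end{proof}

\subsection{Realization by a whole variety}
We need the Hodge--Newton decomposition, in the following form (\cite[Theorem 1.6.1]{Ka}; see also \cite{Ko} and \cite[Theorem 1]{Vie08}). Let $b=\bigoplus_jb_j$ be block diagonal with basic blocks, and let $\mu$ be the concatenation of sequences $\mu_j$. Assume that the valuation of $\det b_j$ is the sum of the entries of $\mu_j$, and that all entries of $\mu_j$ are smaller than all entries of $\mu_{j+1}$. Then $X_\mu(b)=\prod_jX_{\mu_j}(b_j)$.

\begin{lemma}\label{lem.discrete}
Let $m=m_1+\dots+m_r$ with all $m_j\in\{1,2\}$. There are $b_0\in GL_m(F)$ and $\mu\in\mathbb Z^m$ with distinct entries such that, for any positive power of $\sigma$ taken as Frobenius:
\begin{enumerate}
\item $X_\mu(b_0)$ is discrete and is a single orbit under the twisted centralizer of $b_0$;
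\item at each of its points, $(\cE^+,\cE^-)$ has block form with blocks of dimensions $m_1,\dots,m_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\tau:=\left(\begin{smallmatrix}0&\epsilon\\1&0\end{smallmatrix}\right)$. If $m_j=1$, take $b_j:=\epsilon^{2j}$ and $\mu_j:=(2j)$. If $m_j=2$, take $b_j:=\epsilon^{2j}\tau$ and $\mu_j:=(2j,2j+1)$. Let $b_0:=\bigoplus_jb_j$. By the Hodge--Newton decomposition, each $\Lambda\in X_\mu(b_0)$ is a direct sum of lattices $\Lambda_j\in X_{\mu_j}(b_j)$.

If $m_j=1$, the possible $\Lambda_j$ are the $\epsilon^a\mathfrak o$.

Suppose that $m_j=2$, and let $\phi$ be $\tau$ composed with Frobenius. Then $\Lambda_j$ is $\phi$-stable. Let $a$ be maximal with $\Lambda_j\subset\tau^a\mathfrak o^2$, and pick $y\in\Lambda_j$ outside $\tau^{a+1}\mathfrak o^2$. The vectors $y$ and $\phi y$ generate $\tau^a\mathfrak o^2$, so $\Lambda_j=\tau^a\mathfrak o^2$. All these lattices occur, and $\tau$ commutes with $\phi$. This proves (1).

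The flag $\cE^+$ lists the blocks in order of increasing $j$, and $\cE^-$ lists them in the reverse order. On a block of dimension $2$ they induce the same line, because $\phi^{-1}\Lambda_j=\epsilon^{-1}\phi\Lambda_j$. This proves (2).
\end{proof}

\begin{theorem}\label{thm.res}
There are $G=\Res_{k'/k}GL_m$, $b\in G(L)$, $x\in\tilde W$ and a variety $Z$ of type $\Delta$ such that, after perfection, $X_x(b)$ is a non-empty disjoint union of copies of $Z$. These are its connected components, and $J(F)$ permutes them transitively. The $J(F)$-orbits of irreducible components correspond bijectively to the maximal faces of $\Delta$.
\end{theorem}
\begin{proof}
Take the polygon variety of Corollary \ref{cor.poly}. Let $p_t$ be the position prescribed for $(\cG^t,\cG^{t+1})$, for $0\le t\le d$. Let $Z$ be the variety obtained by fixing $\cG^0$ and $\cG^{d+1}$. It has type $\Delta$, and so it is connected.

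Choose $b_0$ and $\mu$ as in Lemma \ref{lem.discrete}, for the block dimensions of $(\cG^{d+1},\cG^0)$. Let $k'/k$ have degree $d$. Then $G(L)=GL_m(L)^d$, with
\[
\sigma(g_1,\dots,g_d)=(\sigma g_2,\dots,\sigma g_d,\sigma g_1).
\]
Put
\[
b:=(1,\dots,1,b_0),\qquad x:=\bigl(p_1,\dots,p_{d-1},\,x(\mu;p_0,p_d)\bigr).
\]
The group $J(F)$ is isomorphic to the $\sigma^d$-centralizer of $b_0$.

The substitution $h_t:=\sigma^{t-1}(g_t)$ is an isomorphism on perfections. It turns the equations of $X_x(b)$ into
\[
h_t^{-1}h_{t+1}\in Ip_tI\quad(1\le t<d),\qquad
h_d^{-1}b_0\sigma^d(h_1)\in I\,x(\mu;p_0,p_d)\,I,
\]
where $I$ now denotes the Iwahori subgroup of $GL_m(L)$.

The first equations say that $h_t=(\Lambda,\cG^t)$ for a single lattice $\Lambda$, with $\pos(\cG^t,\cG^{t+1})=p_t$. By Lemma \ref{lem.orbit}, the last equation says that $\Lambda\in X_\mu(b_0)$, formed with $\sigma^d$, and that
\[
\pos(\cE^-(\Lambda),\cG^1)=p_0,\qquad\pos(\cG^d,\cE^+(\Lambda))=p_d .
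\]
By Lemma \ref{lem.discrete}, $\Lambda$ runs through a discrete $J(F)$-orbit, and the fiber over each $\Lambda$ is a copy of $Z$.

The stabilizer of $\Lambda$ in $J(F)$ acts on this fiber through the stabilizer of $(\cE^-,\cE^+)$ in $GL(\Lambda/\epsilon\Lambda)$. That group is connected, so it preserves every irreducible component. The last assertion follows.
\end{proof}

\subsection{Consequences for computations}
Dimensions in the affine flag manifold can be found by folding galleries \cite[\S\S6--7]{GHKR}, but that procedure may involve exponentially many foldings. When the rank is allowed to vary, no method runs in polynomial time unless $\mathrm P=\mathrm{NP}$.

\begin{corollary}\label{cor.hard}
Consider either the non-empty intersections $IxI/I\cap U(L)yI/I$ for the groups $GL_n$, with $x,y\in W$, or the non-empty varieties $X_x(b)$ for the groups $\Res_{k'/k}GL_m$.
\begin{enumerate}
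\item Computing the dimension is NP-hard.
\item Counting the components of top dimension, modulo $J(F)$ in the second case, is $\#$P-hard.
\end{enumerate}
\end{corollary}
\begin{proof}
Starting from the list $N_1,\dots,N_s$, all the data in Theorems \ref{thm.IU} and \ref{thm.res} can be written down in polynomial time. The same is true of the constant $c$ of the introduction. Indeed, $\dim S$ is the length of the word minus $e$, and the constant for $Z_0$ is $\dim S-v$. The relative dimension of each later fibration is that of an explicitly given group or flag variety.

Now let the $N_j$ be the edges of a graph. The faces of $\Delta$ are then its independent sets. So the dimension is $c$ plus the independence number, which is NP-hard to compute \cite{Karp}.

The components of top dimension correspond to the independent sets of maximal size. For the line graph of a bipartite graph that has a perfect matching, these are the perfect matchings. Counting those is $\#$P-hard \cite{Val}.
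\end{proof}

\begin{thebibliography}{GHKR06}

\bibitem[CGG+25]{CGG} R.~Casals, E.~Gorsky, M.~Gorsky, I.~Le, L.~Shen and J.~Simental, \emph{Cluster structures on braid varieties}, J. Amer. Math. Soc. \textbf{38} (2025).

\bibitem[GLSS22]{GLSS} P.~Galashin, T.~Lam, M.~Sherman-Bennett and D.~Speyer, \emph{Braid variety cluster structures, I: 3D plabic graphs}, arXiv:2210.04778.

\bibitem[GHKR06]{GHKR} U.~G\"ortz, T.~Haines, R.~Kottwitz and D.~Reuman, \emph{Dimensions of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006), 467--511.

\bibitem[GH10]{GH} U.~G\"ortz and X.~He, \emph{Dimensions of affine Deligne-Lusztig varieties in affine flag varieties}, Doc. Math. \textbf{15} (2010), 1009--1028.

\bibitem[HV11]{HV11} U.~Hartl and E.~Viehmann, \emph{The Newton stratification on deformations of local $G$-shtukas}, J. Reine Angew. Math. \textbf{656} (2011), 87--129.

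\bibitem[HV12]{HV12} U.~Hartl and E.~Viehmann, \emph{Foliations in deformation spaces of local $G$-shtukas}, Adv. Math. \textbf{229} (2012), 54--78.

\bibitem[He14]{He14} X.~He, \emph{Geometric and homological properties of affine Deligne-Lusztig varieties}, Ann. of Math. \textbf{179} (2014), 367--404.

\bibitem[He21]{He21} X.~He, \emph{Cordial elements and dimensions of affine Deligne-Lusztig varieties}, Forum Math. Pi \textbf{9} (2021), e9.

\bibitem[Kar72]{Karp} R.~Karp, \emph{Reducibility among combinatorial problems}, in: Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem[Kat79]{Ka} N.~Katz, \emph{Slope filtration of $F$-crystals}, Ast\'erisque \textbf{63} (1979), 113--163.

\bibitem[Kot03]{Ko} R.~Kottwitz, \emph{On the Hodge-Newton decomposition for split groups}, Int. Math. Res. Not. \textbf{2003}, no.~26, 1433--1447.

\bibitem[Mn88]{Mn} N.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

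\bibitem[Rei76]{Re} G.~Reisner, \emph{Cohen-Macaulay quotients of polynomial rings}, Adv. Math. \textbf{21} (1976), 30--49.

\bibitem[Sad26]{Sad} A.~Sadhukhan, \emph{Irreducible components of affine Deligne-Lusztig variety in the affine flag variety}, arXiv:2611.23634.

\bibitem[SSV97]{SSV} B.~Shapiro, M.~Shapiro and A.~Vainshtein, \emph{On combinatorics and topology of pairwise intersections of Schubert cells in $SL_n/B$}, in: The Arnold-Gelfand Mathematical Seminars, Birkh\"auser, 1997, 397--437.

\bibitem[Vak06]{Va} R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem[Val79]{Val} L.~Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. \textbf{8} (1979), 189--201.

\bibitem[Vie06]{Vie06} E.~Viehmann, \emph{The dimension of some affine Deligne-Lusztig varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006), 513--526.

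\bibitem[Vie08]{Vie08} E.~Viehmann, \emph{Connected components of closed affine Deligne-Lusztig varieties}, Math. Ann. \textbf{340} (2008), 315--333.

\bibitem[Zel85]{Ze} A.~Zelevinsky, \emph{Two remarks on graded nilpotent classes}, Uspekhi Mat. Nauk \textbf{40} (1985), no.~1, 199--200.

\end{thebibliography}
\end{document}
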